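\documentclass[a4paper,11pt]{article}
\title{\bf Partial indices of triangular matrix functions\\ and flags on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}
\newcommand{\SL}{\mathop{\rm SL}\nolimits}
\newcommand{\Fl}{\mathop{\rm Fl}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
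\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\codim}{\mathop{\rm codim}\nolimits}

\begin{document}
\maketitle

\begin{abstract}
We determine all the Wiener--Hopf partial indices which a triangular
matrix function can have when the winding numbers of its diagonal entries
are prescribed. There is no restriction on the size of the matrix or on the
order of the winding numbers. Equivalently, we classify the vector bundles
on the projective line which have a filtration with prescribed quotients,
and we do the same for principal bundles under any reductive group.
We also compute the codimension in which each tuple of indices occurs,
find the possible pairs of left and right indices, and decide when the
indices are stable under triangular perturbations.
\end{abstract}

\section{Introduction}
The winding numbers of the diagonal entries of a triangular matrix function
do not determine its partial indices. This paper describes exactly which
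partial indices are possible. The question goes back to the work of
Chebotarev~\cite{Ch} and of Gohberg and Krein~\cite{GK}.
Our answer is a finite union of explicit systems of linear inequalities,
and we will see that one system is not enough.

In geometric terms, we ask which vector bundles on $\PP^1$ are iterated
extensions of a given sequence of line bundles. Such a bundle carries two
flags, the given one and a refinement of its Harder--Narasimhan filtration.
The results come from comparing these two flags at the generic point.

\subsection{Background}
Let $\wW$ be the algebra of absolutely convergent Fourier series
$\sum_m c_mz^m$ on the unit circle. Let $\wW_+$, $\wW_-$ be the
subalgebras of series involving only $m\ge 0$, $m\le 0$ respectively.
Every $G\in \GL_n(\wW)$ has a \textit{right factorization},
$$G=G_-\diag(z^{\mu_1},\dots,z^{\mu_n})G_+,\qquad
G_{\pm}\in \GL_n(\wW_{\pm}),$$
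in which the integers $\mu_1\ge\dots\ge\mu_n$ are unique~\cite{GK}.
They are the \textit{right partial indices} of $G$. Exchanging the roles of
$\wW_+$ and $\wW_-$ gives the \textit{left partial indices}.
The indices determine the dimensions of the kernel and the cokernel of the
associated Wiener--Hopf operator.

Suppose that $G$ is lower triangular, and let $\lambda_i$ be the winding
number of its $i$-th diagonal entry. We call
$\lambda=(\lambda_1,\dots,\lambda_n)$ the \textit{diagonal indices}, and put
$$S(\lambda)=\left\{\mu : \begin{array}{l}
\mu\mbox{ is the tuple of right partial indices of a lower}\\
\mbox{triangular }G\in\GL_n(\wW)\mbox{ with diagonal indices }\lambda
\end{array}\right\}.$$
The following facts are classical. (See~\cite{GK}, \cite{CG}, \cite{LS} and
the survey~\cite{GKS}.) Every $\mu\in S(\lambda)$ is majorized by the
non-increasing rearrangement $\lambda^+$ of $\lambda$. If $\lambda$ is
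non-increasing, then $S(\lambda)=\{\lambda\}$. If $\lambda$ is
non-decreasing, then majorization is the only restriction. These cases
cover $n=2$, where Chebotarev~\cite{Ch} computed the indices by continued
fractions. For $n\ge 3$ and an arbitrary order of the $\lambda_i$,
majorization is not sufficient. As far as we know, no description of
$S(\lambda)$ for all $\lambda$ has been given.

\subsection{Flags on the projective line}
For $\nu\in\ZZ^n$, write $\oO(\nu)=\bigoplus_i\oO_{\PP^1}(\nu_i)$.
Every vector bundle $E$ of rank $n$ on $\PP^1$ is isomorphic to $\oO(\mu)$
for a unique non-increasing $\mu$, its \textit{splitting type}~\cite{Gr}.
A \textit{flag of type} $\lambda$ on $E$ is a chain of subbundles,
$$0=E_0\subset E_1\subset\dots\subset E_n=E,\qquad
E_i/E_{i-1}\cong\oO(\lambda_i).$$
Triangular matrix functions are transition functions of bundles with a flag.

The extensions of one bundle on $\PP^1$ by another were classified by
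Schlesinger~\cite{Sc}. Iterating this, or using the relations in the Hall
algebra of $\PP^1$~\cite{Ka}, \cite{BK}, one can list the bundles with a flag
of type $\lambda$ recursively, by running through all possible splitting
types of $E_2,E_3,\dots,E_n$. The criterion below involves only $\lambda$ and
a rearrangement of $\mu$. For the analogous extension problem on the
Fargues--Fontaine curve, see~\cite{BFH}.

\subsection{Main results}
For $\nu\in\ZZ^n$, we use the partial order on $\{1,\dots,n\}$ given by
$$P(\nu)=\{(i,j) : i<j,\ \nu_i\le\nu_j\}.$$

\begin{defi}
A subset $J\subset\{1,\dots,n\}$ is \textit{$\nu$-closed} if $i\in J$ and
$(i,j)\in P(\nu)$ imply $j\in J$. A \textit{transfer} from $\nu$ to $\lambda$
is a collection of integers $a_{ij}\ge 0$, $(i,j)\in P(\nu)$, such that
\begin{align}\label{transfer}
\lambda=\nu+\sum_{(i,j)\in P(\nu)}a_{ij}(e_j-e_i).
\end{align}
\end{defi}

The next theorem is proved in Section~\ref{sec:flag} and
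Paragraph~\ref{sub:red}.

\begin{thm}\label{main1}
Let $\lambda,\mu\in\ZZ^n$, with $\mu$ non-increasing and
$\sum_i\lambda_i=\sum_i\mu_i$. The following are equivalent.

(i) We have $\mu\in S(\lambda)$.

(ii) The bundle $\oO(\mu)$ has a flag of type $\lambda$.

(iii) There is a transfer from some rearrangement $\nu$ of $\mu$ to $\lambda$.

(iv) There is a rearrangement $\nu$ of $\mu$ such that
\begin{align}\label{ineq}
\sum_{j\in J}\nu_j\le\sum_{j\in J}\lambda_j
\quad\mbox{for every $\nu$-closed subset }J.
\end{align}
\end{thm}

The same criterion applies to block triangular matrices with any number of
blocks. (cf.~Corollary~\ref{cor:block}.)

Next we measure how often each $\mu$ occurs. Let $A_\lambda$ be the affine
space of lower triangular matrices with diagonal
$(z^{\lambda_1},\dots,z^{\lambda_n})$, whose $(j,i)$-entry for $i<j$ is a
linear combination of the $z^m$ with $\lambda_i<m<\lambda_j$. Every
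lower triangular $G$ with diagonal indices $\lambda$ reduces to an element of
$A_\lambda$. (cf.~Lemma~\ref{reduce}.) Let
$A_{\lambda}^{\mu}\subset A_\lambda$ be the locus where the right partial
indices are $\mu$. The following is proved in Sections~\ref{sec:moduli}
and~\ref{sec:index}.

\begin{thm}\label{main2}
For $\mu\in S(\lambda)$, we have
\begin{align}\label{codim}
\codim A_\lambda^\mu=\min_{(\nu,a)}\left(
\sum_{i<j}(\nu_j-\nu_i-1)_+
+\sum_{(i,j)\in P(\nu)}(j-i-1)a_{ij}\right).
\end{align}
Here $\nu$ runs over the rearrangements of $\mu$, and $a$ over the transfers
from $\nu$ to $\lambda$.
\end{thm}

Feldman and Markus~\cite{FM} showed that the left and right indices of an
arbitrary matrix function are unrelated, apart from having the same sum.
Gohberg, Krein and Bojarski~\cite{GK}, \cite{Bo} showed that the indices are
stable under all small perturbations exactly when $\mu_1-\mu_n\le 1$.
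In Section~\ref{sec:index} we obtain the triangular versions of both results.
Write $\lambda^{\rm rev}=(\lambda_n,\dots,\lambda_1)$. Let $\lambda^{\min}$
be the least non-increasing $\mu\in\ZZ^n$ with $\lambda\preceq\mu$, where
$\preceq$ is the order defined in Paragraph~\ref{sub:not}.

\begin{thm}\label{main3}
(i) The pairs of right and left partial indices of lower triangular
$G\in\GL_n(\wW)$ with diagonal indices $\lambda$ form the full product
$S(\lambda)\times S(\lambda^{\rm rev})$.

(ii) The right partial indices of such a $G$ are unchanged by all sufficiently
small lower triangular perturbations if and only if they equal $\lambda^{\min}$.
\end{thm}

Theorem~\ref{reductive} extends the criterion to reductive groups, and
Section~\ref{sec:ex} contains examples.

The tools are classical. The comparison of degrees in Lemma~\ref{adjacent}
is the one behind Behrend's complementary polyhedra~\cite{Be}.
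The point count in Proposition~\ref{count} is the case of $\PP^1$ of the
formula for the constant term of an Eisenstein series~\cite{Ha}, \cite{Ka}.
The equivalence of (ii) and (iii) above can also be read off from the
positivity of its terms. What we add is the classification and its
consequences for partial indices, together with a direct proof which
constructs the bundles.

\subsection{Notation and convention}\label{sub:not}
The ground field $k$ is $\CC$, except in Paragraph~\ref{sub:count}, where it
is finite. We set $K=k(z)$ and $x_+=\max(x,0)$. The standard basis of $\ZZ^n$
is $e_1,\dots,e_n$. For $\alpha,\beta\in\ZZ^n$, the relation
$\alpha\preceq\beta$ means that
$$\alpha_1+\dots+\alpha_r\le\beta_1+\dots+\beta_r\quad(1\le r\le n),$$
with equality for $r=n$. No rearrangement is made in this definition.

\section{Bundles with a flag}\label{sec:flag}
\subsection{Two preliminary lemmas}
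The first lemma lets us recognize a splitting type from a flag.

\begin{lem}\label{split}
If $E$ has a flag whose type $\mu$ is non-increasing, then $E\cong\oO(\mu)$.
\end{lem}
\begin{proof}
For $i<j$ we have
$\Ext^1(\oO(\mu_j),\oO(\mu_i))=H^1(\oO(\mu_i-\mu_j))=0$.
So each step of the flag splits, by induction.
\end{proof}

The second one converts transfers into inequalities.

\begin{lem}\label{hall}
Suppose that $\sum_i\nu_i=\sum_i\lambda_i$. There is a transfer from $\nu$ to
$\lambda$ if and only if (\ref{ineq}) holds.
\end{lem}
\begin{proof}
If $(i,j)\in P(\nu)$ and $J$ is $\nu$-closed, the coordinates of $e_j-e_i$ in
$J$ have non-negative sum. Thus (\ref{transfer}) implies (\ref{ineq}).

Conversely, assume (\ref{ineq}) and put $d=\lambda-\nu$. Form a bipartite graph
with $-d_i$ copies of each $i$ with $d_i<0$ on one side, and $d_j$ copies of
each $j$ with $d_j>0$ on the other. Join a copy of $i$ to a copy of $j$ when
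$(i,j)\in P(\nu)$. The two sides have the same size. Let $I$ be a set of
indices with $d_i<0$, and let $N$ be the set of $j$ such that $(i,j)\in P(\nu)$
for some $i\in I$. Since $P(\nu)$ is transitive, $I\cup N$ is $\nu$-closed.
Therefore
$$0\le\sum_{j\in I\cup N}d_j\le\sum_{i\in I}d_i+\sum_{j\in N}(d_j)_+.$$
This is the condition in Hall's marriage theorem, so there is a perfect
matching. Let $a_{ij}$ be the number of its edges joining a copy of $i$ to a
copy of $j$. Then (\ref{transfer}) holds.
\end{proof}

\subsection{The position of a flag at the generic point}\label{sub:pos}
Flags on a bundle $E$ correspond bijectively to complete flags of its generic
fibre $E_K$, by taking saturations. Let $E=\oO(\mu)$ with $\mu$ non-increasing,
and let $f_r$ span the generic fibre of the summand $\oO(\mu_r)$.
For a permutation $w\in\mathfrak{S}_n$, we set
\begin{align}\label{wnu}
\nu_i=\mu_{w(i)},\quad \epsilon_i=f_{w(i)},\quad
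I(w)=\{(i,j) : i<j,\ w(i)>w(j)\}.
\end{align}
Since $\mu$ is non-increasing, we have $I(w)\subset P(\nu)$. Every
rearrangement $\nu$ arises from some $w$ with $I(w)=P(\nu)$: let $w(i)$ be the
place of $i$ when the indices are listed by decreasing $\nu_i$, with ties
listed by decreasing $i$.

By reduction to echelon form, a complete flag $F_\bullet$ of $E_K$ determines a
unique $w$ and unique elements $u_{ji}\in K$ such that the vectors
\begin{align}\label{echelon}
v_i=\epsilon_i+\sum_{j:\,(i,j)\in I(w)}u_{ji}\epsilon_j
\end{align}
satisfy $F_r=\langle v_1,\dots,v_r\rangle$ for all $r$. This is the
decomposition of the flag variety into Schubert cells. We call $w$ the
\textit{position} of the flag.

\begin{prop}\label{necessary}
If $\oO(\mu)$ has a flag of type $\lambda$ and position $w$, then the vector
$\nu$ in (\ref{wnu}) satisfies (\ref{ineq}).
\end{prop}
\begin{proof}
Let $J$ be $\nu$-closed, and let $V\cong\bigoplus_{j\in J}\oO(\nu_j)$ be the
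direct summand whose generic fibre is spanned by the $\epsilon_j$, $j\in J$.
By (\ref{echelon}) and $I(w)\subset P(\nu)$, we have $v_j\in V_K$ for $j\in J$.
These vectors are independent, so they form a basis of $V_K$. Hence in the
injection
$$(V\cap E_j)/(V\cap E_{j-1})\hookrightarrow
E_j/E_{j-1}\cong\oO(\lambda_j),$$
the source has rank one for $j\in J$ and is zero otherwise. For $j\in J$ its
degree is at most $\lambda_j$. Adding these degrees gives
$\deg V\le\sum_{j\in J}\lambda_j$.
\end{proof}

\subsection{Construction of flags}
We now realize every transfer, using one point of $\PP^1$ for each unit
transferred.

\begin{prop}\label{sufficient}
Let $\nu$ be a rearrangement of a non-increasing $\mu$, and let $a$ be a
transfer from $\nu$ to $\lambda$. Then $\oO(\mu)$ has a flag of type $\lambda$.
\end{prop}
\begin{proof}
Take a basis $\epsilon_1,\dots,\epsilon_n$ of $K^n$, and consider the subsheaf
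$$L=\bigoplus_i\oO(\nu_i\cdot\infty)\,\epsilon_i\subset K^n.$$
For $(i,j)\in P(\nu)$, choose pairwise disjoint subsets $Z_{ij}\subset\CC$ with
$a_{ij}$ elements. Let $E\subset K^n$ be the vector bundle which agrees with
$L$ outside these finite sets, and whose stalk at $x\in Z_{ij}$ has the basis
\begin{align}\label{basis1}
\epsilon_i+t^{-1}\epsilon_j,\quad \epsilon_j,\quad
\epsilon_h\ \ (h\ne i,j),
\end{align}
where $t=z-x$. Another basis of the same stalk is
\begin{align}\label{basis2}
t\epsilon_i,\quad t^{-1}\epsilon_j+\epsilon_i,\quad
\epsilon_h\ \ (h\ne i,j).
\end{align}
Each ordering of $\epsilon_1,\dots,\epsilon_n$ gives a coordinate flag of
$K^n$, hence flags on $E$ and $L$. Let us compare their graded pieces at
$x\in Z_{ij}$. If $\epsilon_j$ precedes $\epsilon_i$, the basis (\ref{basis1})
is adapted to the flag, and the graded pieces of $E_x$ and $L_x$ agree.
If $\epsilon_i$ precedes $\epsilon_j$, the basis (\ref{basis2}) is adapted to
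the flag. In that case the point $x$ lowers the degree of the piece belonging
to $\epsilon_i$ by one, raises that of the piece belonging to $\epsilon_j$ by
one, and does not affect the others.

For the ordering $\epsilon_1,\dots,\epsilon_n$, the second case occurs at every
chosen point. By (\ref{transfer}), the resulting flag on $E$ has type $\lambda$.

Now order the $\epsilon_h$ by decreasing $\nu_h$, with ties ordered by
decreasing $h$. Then $\epsilon_j$ precedes $\epsilon_i$ for all
$(i,j)\in P(\nu)$, so the first case occurs at every chosen point. This flag on
$E$ has type $\mu$, and $E\cong\oO(\mu)$ by Lemma~\ref{split}.
\end{proof}

Combining Lemma~\ref{hall} with the two propositions, we obtain the geometric
part of Theorem~\ref{main1}.

\begin{thm}\label{geom}
The conditions (ii), (iii) and (iv) in Theorem~\ref{main1} are equivalent.
\end{thm}

\begin{rmk}\label{rmk:filt}
Let $\lambda$ be the concatenation of non-increasing tuples
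$\lambda^{(1)},\dots,\lambda^{(m)}$. By Lemma~\ref{split}, a bundle has a
filtration with successive quotients
$\oO(\lambda^{(1)}),\dots,\oO(\lambda^{(m)})$ if and only if it has a flag of
type $\lambda$. So Theorem~\ref{geom} classifies the iterated extensions of any
sequence of vector bundles on $\PP^1$.
\end{rmk}

\subsection{Reductive groups}
Let $H$ be a connected complex reductive group with a maximal torus $T$, a
Borel subgroup $B\supset T$ and Weyl group $W$. The roots of $B$ are called
positive. A cocharacter $\nu$ of $T$ gives a $T$-bundle on $\PP^1$, whose line
bundle for a character $\chi$ has degree $\langle\chi,\nu\rangle$. We denote the
induced $H$-bundle by $\mathcal{E}_\nu$. Every $H$-bundle is isomorphic to
$\mathcal{E}_\mu$ for a unique dominant $\mu$~\cite{Gr}.

For a Borel subgroup $B'\supset T$, the \textit{degree} of a $B'$-bundle is the
cocharacter of the induced $T$-bundle. If this degree $\nu$ is dominant for
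$B'$, the bundle reduces to $T$. Indeed, the unipotent radical of $B'$ is
filtered by root groups, and $H^1(\oO(\langle\beta,\nu\rangle))=0$ for all roots
$\beta$ of $B'$.

Suppose that an $H$-bundle is trivialized at the generic point. Since $H/B'$ is
projective, each $B'\supset T$ then determines a $B'$-reduction over $\PP^1$.
We write $d(B')$ for its degree.

\begin{lem}\label{adjacent}\emph{(cf.~\cite{Be})}
Let $B',B''\supset T$ be Borel subgroups such that exactly one root $\beta$ of
$B'$ is not a root of $B''$. Then $d(B'')-d(B')\in\ZZ_{\ge0}\,\beta^\vee$.
\end{lem}
\begin{proof}
Let $Q$ be the parabolic subgroup generated by $B'$ and $B''$. The two
reductions induce the same $Q$-reduction. So $d(B')$ and $d(B'')$ agree on the
characters of $Q$, and $d(B'')-d(B')=c\beta^\vee$ for some $c\in\mathbb{Q}$.

The Borel subgroups of $Q$ form a projective line, so the $Q$-reduction gives a
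ruled surface. The two reductions are distinct sections $\sigma'$, $\sigma''$ of
it. Their normal bundles have degrees $-\langle\beta,d(B')\rangle$ and
$\langle\beta,d(B'')\rangle$. Since $(\sigma'-\sigma'')^2=0$, we get
$$2\,\sigma'\cdot\sigma''=\langle\beta,d(B'')-d(B')\rangle=2c.$$
Hence $c$ is a non-negative integer.
\end{proof}

\begin{thm}\label{reductive}
The bundle $\mathcal{E}_\mu$ has a $B$-reduction of degree $\lambda$ if and only
if there is $\nu\in W\mu$ such that
\begin{align}\label{cone}
\nu-\lambda\in\sum_{\beta>0,\ \langle\beta,\nu\rangle\le0}
\ZZ_{\ge0}\,\beta^\vee.
\end{align}
\end{thm}
\begin{proof}
We may take $\mu$ dominant. Suppose that a reduction of degree $\lambda$ is
given. The bundle also has its standard $B$-reduction, of degree $\mu$. By the
Bruhat decomposition over $K$, there is a generic trivialization in which the
two reductions are the points $B$ and $wB$ of $(H/B)(K)$, for some $w\in W$.
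Then $d(B)=\lambda$ and $d(wBw^{-1})=w\mu$. Put $\nu=w\mu$, and apply
Lemma~\ref{adjacent} along a minimal gallery from $B$ to $wBw^{-1}$. The roots
which appear are the $\beta>0$ with $w^{-1}\beta<0$. They satisfy
$\langle\beta,\nu\rangle\le0$, which proves (\ref{cone}).

Conversely, write $\nu-\lambda=\sum a_\beta\beta^\vee$ as in (\ref{cone}).
Let $B'\supset T$ be the Borel subgroup with the roots
$$\{\gamma : \langle\gamma,\nu\rangle>0\}\cup
\{\gamma<0 : \langle\gamma,\nu\rangle=0\}.$$
Then $\nu$ is dominant for $B'$, and $-\beta$ is a root of $B'$ for every $\beta$
in (\ref{cone}).

Elements $g_x\in H(K)$, equal to $1$ for almost all $x\in\PP^1$, define a
generically trivialized $H$-bundle whose regular frames at $x$ are
$g_xH(\oO_x)$. Let $t_x$ be a local parameter at $x$. If $U''$ is the unipotent
radical of a Borel subgroup $B''\supset T$, and
$g_x\in U''(K)\,\xi_x(t_x)^{-1}H(\oO_x)$ for cocharacters $\xi_x$, then
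$d(B'')=\sum_x\xi_x$. Take $g_\infty=\nu(t_\infty)^{-1}$. For each $\beta$, choose
$a_\beta$ points of $\CC$, with all the chosen points distinct. At such a point
let $g_x$ be the image of
$$\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
=\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}
\begin{pmatrix}0&-1\\1&t\end{pmatrix},\qquad t=t_x,$$
under the homomorphism $\SL_2\to H$ attached to $\beta$. The left hand side
shows that $\xi_x=0$ for $B'$. The right hand side shows that
$\xi_x=-\beta^\vee$ for $B$. Thus $d(B)=\lambda$ and $d(B')=\nu$. As $\nu$ is
dominant for $B'$, the bundle is isomorphic to
$\mathcal{E}_\nu\cong\mathcal{E}_\mu$.
\end{proof}

\section{Moduli spaces of flags}\label{sec:moduli}
Let $\Fl(\mu,\lambda)$ be the scheme of flags of type $\lambda$ on $\oO(\mu)$.
It is an open subscheme of a flag Quot scheme, and is of finite type over $\ZZ$.
In this section we find its dimension by counting points.

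\subsection{Counting flags over finite fields}\label{sub:count}
Let $k=\FF_q$, fix $w\in\mathfrak{S}_n$, and keep the notation (\ref{wnu}).
Let $U_w$ be the unipotent group of the linear maps $\epsilon_i\mapsto v_i$ of
the form (\ref{echelon}). The flags of position $w$ are the $uF^0_\bullet$ with
$u\in U_w(K)$, each occurring once. Here $F^0_\bullet$ is the coordinate flag of
$\epsilon_1,\dots,\epsilon_n$.

For a closed point $x\in\PP^1$, let $K_x$ be the completion of $K$, with a
uniformizer $t_x$, and put $q_x=q^{\deg x}$. Let $L_x\subset K_x^n$ be the
completed stalk of $\oO(\mu)$, and $\uU_x$ its stabilizer in $U_w(K_x)$.
For $u\in U_w(K_x)$, define $h=h_x(u)\in\ZZ^n$ as follows. With respect to
$F^0_\bullet$, the $i$-th graded piece of $u^{-1}L_x$ is $t_x^{-h_i}$ times that
of $L_x$. This depends only on the coset $\uU_xu$.

We use the Gindikin--Karpelevich formula~\cite[Theorem~3.1]{Ca}. In the present
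notation, it is the following identity of formal power series in the
$y_{i+1}/y_i$,
\begin{align}\label{GKformula}
\sum_{u\in\uU_x\backslash U_w(K_x)}y^{h_x(u)}
=\prod_{(i,j)\in I(w)}
\frac{1-q_x^{j-i-1}y_j/y_i}{1-q_x^{j-i}y_j/y_i}.
\end{align}

\begin{prop}\label{count}
The number of flags of type $\lambda$ and position $w$ on $\oO(\mu)$ is
\begin{align}\label{number}
\sum_a q^{d(w,a)}(1-q^{-2})^{s(a)},\qquad
d(w,a)=\sum_{(i,j)\in I(w)}\bigl(\nu_j-\nu_i+1+(j-i+1)a_{ij}\bigr).
\end{align}
Here $a$ runs over the transfers from $\nu$ to $\lambda$ which vanish outside
$I(w)$, and $s(a)$ is the number of non-zero $a_{ij}$.
\end{prop}
\begin{proof}
The type of the flag $uF^0_\bullet$ on $\oO(\mu)$ is the type of $F^0_\bullet$ on
$u^{-1}\oO(\mu)$, which is
$$\nu+\sum_x(\deg x)\,h_x(u).$$
Consider the map to the restricted product,
$$U_w(K)\longrightarrow{\prod_x}'\ \uU_x\backslash U_w(K_x).$$
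The group $U_w$ has a central series whose quotients are the root groups indexed
by $(i,j)\in I(w)$. For such a root group the corresponding map has cokernel
$H^1(\oO(\nu_j-\nu_i))$, which is zero as $\nu_j\ge\nu_i$. By induction along the
series, the displayed map is surjective. Its fibres are cosets of the group of
those $u$ with $u_{ji}\in H^0(\oO(\nu_j-\nu_i))$ for all $(i,j)\in I(w)$.
This group has order $\prod_{I(w)}q^{\nu_j-\nu_i+1}$.

So the generating series of the types is this order, times $y^\nu$, times the
product over $x$ of (\ref{GKformula}) with $y$ replaced by $y^{\deg x}$. The zeta
function of $\PP^1$ is
$$\prod_x(1-X^{\deg x})^{-1}=\frac{1}{(1-X)(1-qX)}.$$
Therefore the generating series equals
$$y^\nu\prod_{(i,j)\in I(w)}q^{\nu_j-\nu_i+1}\,
\frac{1-q^{j-i-1}y_j/y_i}{1-q^{j-i+1}y_j/y_i}.$$
In the last fraction, the coefficient of $(y_j/y_i)^m$ is
$q^{(j-i+1)m}(1-q^{-2})$ for $m\ge1$. Taking the coefficient of $y^\lambda$ gives
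(\ref{number}).
\end{proof}

\subsection{Dimensions}
We return to $k=\CC$, and assume that the conditions of Theorem~\ref{geom} hold.

\begin{lem}\label{dimFl}
With $(\nu,a)$ running over the same set as in Theorem~\ref{main2}, we have
$$\dim\Fl(\mu,\lambda)=\max_{(\nu,a)}
\sum_{(i,j)\in P(\nu)}\bigl(\nu_j-\nu_i+1+(j-i+1)a_{ij}\bigr).$$
\end{lem}
\begin{proof}
There are only finitely many transfers from $\nu$ to $\lambda$, because
(\ref{transfer}) determines $\sum(j-i)a_{ij}$. By Proposition~\ref{count}, the
number of $\FF_q$-points of $\Fl(\mu,\lambda)$ is asymptotic to a positive
multiple of $q^D$ as $q\to\infty$, where $D=\max d(w,a)$. By the Lang--Weil
estimate~\cite{LW}, the fibre of $\Fl(\mu,\lambda)$ over every prime has
dimension $D$. The same then holds over $\CC$.

For fixed $\nu$ and $a$, every summand of $d(w,a)$ is positive. Hence $d(w,a)$ is
largest for the permutation with $I(w)=P(\nu)$ described in
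Paragraph~\ref{sub:pos}.
\end{proof}

Let $\bB_\lambda$ be the stack of vector bundles on $\PP^1$ with a flag of type
$\lambda$. Deformations are controlled by the bundle of endomorphisms preserving
the flag, which is filtered by the $\oO(\lambda_i-\lambda_j)$ with $i\le j$.
So $\bB_\lambda$ is smooth of pure dimension
\begin{align}\label{dimB}
\dim\bB_\lambda=-n-\sum_{i<j}(\lambda_i-\lambda_j+1).
\end{align}
The locus where the bundle has splitting type $\mu$ is the locally closed
substack
$$\bB_\lambda^\mu=[\Fl(\mu,\lambda)/\Aut\oO(\mu)].$$

\begin{thm}\label{codimB}
The codimension of $\bB_\lambda^\mu$ in $\bB_\lambda$ is the right hand side of
(\ref{codim}).
\end{thm}
\begin{proof}
The codimension is $\dim\bB_\lambda+\dim\Aut\oO(\mu)-\dim\Fl(\mu,\lambda)$.
For any pair $(\nu,a)$, substituting (\ref{transfer}) in (\ref{dimB}) gives
$$\dim\bB_\lambda=-n+\sum_{i<j}(\nu_j-\nu_i-1)
+2\sum_{(i,j)\in P(\nu)}(j-i)a_{ij}.$$
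We also have
$$\dim\Aut\oO(\mu)=n+\sum_{i<j}
\bigl((\nu_i-\nu_j+1)_++(\nu_j-\nu_i+1)_+\bigr).$$
Add these two numbers, and subtract the sum in Lemma~\ref{dimFl} belonging to
$(\nu,a)$. The coefficient of $a_{ij}$ is $j-i-1$. Apart from these terms, a pair
$i<j$ with $m=\nu_j-\nu_i$ contributes
$$(m-1)+(1-m)_++(m+1)_+-(m+1)_+=(m-1)_+.$$
Taking the minimum over $(\nu,a)$ proves the claim.
\end{proof}

\section{Partial indices}\label{sec:index}
In this section we pass from bundles to matrix functions, and complete the
proofs of the theorems in the introduction.

\subsection{Reduction to Laurent polynomials}\label{sub:red}
Let $G$ be lower triangular with diagonal $(z^{\lambda_1},\dots,z^{\lambda_n})$.
For $i<j$, let $e_{ji}$ be the matrix unit, and consider the operation
\begin{align}\label{op}
G\longmapsto(1+fe_{ji})\,G\,(1+ge_{ji}).
\end{align}
It adds $fz^{\lambda_i}+gz^{\lambda_j}$ to the $(j,i)$-entry. All the other
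entries which it changes are farther from the diagonal.

\begin{lem}\label{reduce}
Let $G\in\GL_n(\wW)$ be lower triangular with diagonal indices $\lambda$. There
are lower triangular $H_\pm\in\GL_n(\wW_\pm)$ such that $H_-GH_+\in A_\lambda$.
If $G\in\GL_n(\CC[z,z^{-1}])$, we can take $H_+\in\GL_n(\CC[z])$ and
$H_-\in\GL_n(\CC[z^{-1}])$.
\end{lem}
\begin{proof}
After factorizing the diagonal entries, we may assume that they are
$z^{\lambda_i}$. Treat the pairs $i<j$ in order of increasing $j-i$. The
operation (\ref{op}) with suitable $f\in\wW_-$, $g\in\wW_+$ removes from the
$(j,i)$-entry all the terms $z^m$ with $m\le\lambda_i$ or $m\ge\lambda_j$. It does
not change the entries already treated. If the entries are Laurent polynomials,
so are $f$ and $g$.
\end{proof}

For $G\in\GL_n(\CC[z,z^{-1}])$, let $E_G\subset K^n$ be the bundle generated by
the unit row vectors on $\PP^1\setminus\{\infty\}$, and by the rows of $G$ on
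$\PP^1\setminus\{0\}$. Changing the frames on the two charts replaces $G$ by
$H_-GH_+$, with $H_-\in\GL_n(\CC[z^{-1}])$ and $H_+\in\GL_n(\CC[z])$. The matrix
$\diag(z^{\mu_1},\dots,z^{\mu_n})$ gives $\oO(\mu)$. Hence the splitting type of
$E_G$ is the tuple of right partial indices of $G$.

For $G\in A_\lambda$, the coordinate flag of $K^n$ gives a flag of type $\lambda$
on $E_G$. This defines a morphism
$$p\colon A_\lambda\longrightarrow\bB_\lambda,\qquad
p^{-1}(\bB_\lambda^\mu)=A_\lambda^\mu.$$

\begin{lem}\label{smooth}
The morphism $p$ is smooth and surjective.
\end{lem}
\begin{proof}
Given a bundle with a flag of type $\lambda$, choose frames adapted to the flag
on the two affine charts. The transition matrix is lower triangular with diagonal
indices $\lambda$. By Lemma~\ref{reduce}, it lies in $A_\lambda$ after a change of
adapted frames. So $p$ is surjective.

Let $\mathfrak{b}$ be the space of constant lower triangular matrices. The first
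order deformations of $p(G)$ form the space
$$\mathfrak{b}[z,z^{-1}]\big/
\bigl(\mathfrak{b}[z^{-1}]\,G+G\,\mathfrak{b}[z]\bigr).$$
For $i\le j$, the matrix $fe_{ji}G+gGe_{ji}$ has $(j,i)$-entry
$fz^{\lambda_i}+gz^{\lambda_j}$, and its other non-zero entries are farther from
the diagonal. The elimination used in Lemma~\ref{reduce}, now including the
diagonal, shows that the tangent space of $A_\lambda$ maps onto this quotient.
Both $A_\lambda$ and $\bB_\lambda$ are smooth, so $p$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
By Lemma~\ref{reduce}, we have $\mu\in S(\lambda)$ if and only if $A_\lambda^\mu$
is non-empty. By Lemma~\ref{smooth}, this holds if and only if $\bB_\lambda^\mu$
is non-empty. Thus (i) and (ii) of Theorem~\ref{main1} are equivalent, and
Theorem~\ref{geom} gives the rest. A smooth surjective morphism preserves
codimension, so Theorem~\ref{main2} follows from Theorem~\ref{codimB}.
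\end{proof}

\begin{cor}\label{cor:block}
Consider the block lower triangular $G\in\GL_n(\wW)$ whose diagonal blocks have
right partial indices $\lambda^{(1)},\dots,\lambda^{(m)}$. Their right partial
indices form the set $S(\lambda)$, where $\lambda$ is the concatenation of the
$\lambda^{(s)}$.
\end{cor}
\begin{proof}
Factorizing the diagonal blocks makes $G$ lower triangular with diagonal indices
$\lambda$, without changing its right partial indices. Conversely, each
$\lambda^{(s)}$ is non-increasing, so the diagonal blocks of any element of
$A_\lambda$ are diagonal matrices with indices $\lambda^{(s)}$.
\end{proof}

\begin{rmk}
The inequalities (\ref{ineq}) are homogeneous. Hence for any integer $N\ge1$, we
have $\mu\in S(\lambda)$ if and only if $N\mu\in S(N\lambda)$.
\end{rmk}

\subsection{Left and right indices}
Let $\rho$ be the permutation matrix reversing the order of the coordinates. If
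$G$ is lower triangular with diagonal indices $\lambda$, then $\rho\,{}^tG\rho$
is lower triangular with diagonal indices $\lambda^{\rm rev}$. Its right partial
indices are the left partial indices of $G$. So the possible left partial indices
form the set $S(\lambda^{\rm rev})$.

\begin{proof}[Proof of Theorem~\ref{main3} (i)]
Take $\mu'\in S(\lambda)$ and $\mu''\in S(\lambda^{\rm rev})$. By
Lemma~\ref{reduce}, there are lower triangular Laurent polynomial matrices $G'$,
$G''$ with diagonal $(z^{\lambda_1},\dots,z^{\lambda_n})$, such that $G'$ has
right indices $\mu'$ and $G''$ has left indices $\mu''$. We make their
$(j,i)$-entries equal, in order of increasing $j-i$.

If $\lambda_i\ge\lambda_j$, every Laurent polynomial has the form
$fz^{\lambda_i}+gz^{\lambda_j}$ with $f\in\CC[z^{-1}]$ and $g\in\CC[z]$. In this
case we apply (\ref{op}) to $G'$, which preserves its right indices. If
$\lambda_i<\lambda_j$, every Laurent polynomial has this form with $f\in\CC[z]$
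and $g\in\CC[z^{-1}]$. In this case we apply (\ref{op}) to $G''$, which preserves
its left indices. At the end we have $G'=G''$, and this matrix has the required
pair of indices.
\end{proof}

\subsection{Stability under triangular perturbations}
The non-increasing $\mu\in\ZZ^n$ with $\lambda\preceq\mu$ correspond to the
concave integer sequences which lie above the partial sums of $\lambda$ and have
the same end points. This set contains $\lambda^+$, is bounded below, and is
closed under pointwise minima. So its least element $\lambda^{\min}$ exists.

\begin{lem}\label{least}
The tuple $\lambda^{\min}$ is the least element of $S(\lambda)$ for the order
$\preceq$.
\end{lem}
\begin{proof}
A subbundle of rank $r$ of $\oO(\mu)$ has degree at most $\mu_1+\dots+\mu_r$.
Hence every $\mu\in S(\lambda)$ satisfies $\lambda\preceq\mu$, and so
$\lambda^{\min}\preceq\mu$.

Now put $\mu=\lambda^{\min}$. For $\nu\in\ZZ^n$, let
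$b_r(\nu)=\sum_{h\le r}(\nu_h-\lambda_h)$. Suppose that $b_r(\mu)>0$ for all
$i\le r<j$. We claim that $\mu_i-\mu_j\le1$. Otherwise, let $i'$ be the last index
with $\mu_{i'}=\mu_i$, and $j'$ the first index with $\mu_{j'}=\mu_j$. Then
$i\le i'<j'\le j$. The tuple $\mu-e_{i'}+e_{j'}$ is non-increasing and still lies
above $\lambda$, which contradicts the minimality of $\mu$.

Start with $\nu=\mu$. Whenever $b_r(\nu)>0$ and $\nu_r>\nu_{r+1}$, exchange
$\nu_r$ and $\nu_{r+1}$. These exchanges take place inside the intervals
considered in the claim, so the two entries differ by exactly one. Thus an
exchange lowers $b_r$ by one and leaves the other $b_{r'}$ unchanged. When the
process stops, all $b_r(\nu)$ are non-negative, and $\nu_r\le\nu_{r+1}$ whenever
$b_r(\nu)>0$. The identity
$$\lambda=\nu+\sum_rb_r(\nu)(e_{r+1}-e_r)$$
then gives a transfer, and $\mu\in S(\lambda)$ by Theorem~\ref{main1}.
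\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3} (ii)]
We use the semicontinuity theorem of~\cite{GK}: if $G$ has right partial indices
$\mu$, then every $G'$ sufficiently close to $G$ has right partial indices
$\mu'\preceq\mu$. A small triangular perturbation does not change $\lambda$. So
by Lemma~\ref{least}, the indices $\lambda^{\min}$ are stable under such
perturbations.

In particular, $A_\lambda^{\lambda^{\min}}$ is non-empty and open in the classical
topology. It is also locally closed in the Zariski topology, so it is dense in
$A_\lambda$. For any lower triangular $G$ with diagonal indices $\lambda$, write
$G=H_-^{-1}RH_+^{-1}$ with $R\in A_\lambda$, as in Lemma~\ref{reduce}. Moving $R$
slightly into $A_\lambda^{\lambda^{\min}}$ gives arbitrarily small triangular
perturbations of $G$ with indices $\lambda^{\min}$. Hence no other indices are
stable.
\end{proof}

\section{Examples}\label{sec:ex}
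Throughout this section, $\mu$ is non-increasing and has the same sum as
$\lambda$.

\subsection{$\lambda$ is non-decreasing}
For any $\nu$, the positions of its $r$ largest entries, with ties resolved in
favour of later positions, form a $\nu$-closed set. So (\ref{ineq}) implies
$\mu\preceq\lambda^+$. If $\nu$ is non-decreasing, the non-empty $\nu$-closed sets
are the intervals $\{r,\dots,n\}$. For non-decreasing $\lambda$, we therefore
recover the classical description
$$S(\lambda)=\{\mu : \mu\preceq\lambda^+\}.$$
For instance, let $\lambda=(0,m)$ and $\mu=(m-a,a)$ with $0\le2a\le m$.
Theorem~\ref{main2} gives the codimension $(m-2a-1)_+$, which agrees with the
codimension of the corresponding rank locus of Hankel matrices.

\subsection{Matrices of size three}
Taking the six permutations $w$ in turn, and the transfers supported on $I(w)$,
we find that $\mu\in S(\lambda)$ if and only if the condition in at least one row
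of the following table holds.
$$\begin{array}{c|l}
\nu & \mbox{condition}\\ \hline
(\mu_1,\mu_2,\mu_3) & \lambda=\mu\\
(\mu_2,\mu_1,\mu_3) & \lambda_1\le\mu_2,\ \lambda_3=\mu_3\\
(\mu_1,\mu_3,\mu_2) & \lambda_1=\mu_1,\ \lambda_2\le\mu_3\\
(\mu_2,\mu_3,\mu_1) & \lambda_1\le\mu_2,\ \lambda_2\le\mu_3\\
(\mu_3,\mu_1,\mu_2) & \lambda_2\ge\mu_1,\ \lambda_3\ge\mu_2\\
(\mu_3,\mu_2,\mu_1) & \lambda_1\le\mu_3,\ \lambda_3\ge\mu_1
\end{array}$$

\subsection{$S(\lambda)$ need not be convex}
Let $\lambda=(0,10,3)$. Only the second and the fifth rows of the table can
occur, and they give
$$S(\lambda)=\{(5,5,3),\,(6,4,3)\}\cup\{\mu : \mu_1\le10,\ \mu_2\le3\}.$$
This set contains $(5,5,3)$ and $(9,3,1)$, but not their midpoint $(7,4,2)$.
So it cannot be described by a single system of linear inequalities. The missing
point also satisfies both majorization bounds,
$$\lambda^{\min}=(5,5,3)\preceq(7,4,2)\preceq(10,3,0)=\lambda^+.$$

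Finally take $\mu=(10,2,1)$. The only pair $(\nu,a)$ is $\nu=(1,10,2)$, with
$a_{12}=0$ and $a_{13}=1$. So (\ref{codim}) gives $8+1=9$. This can be seen
directly. The space $A_\lambda$ consists of the matrices
$$\begin{pmatrix}1&0&0\\f&z^{10}&0\\g&0&z^3\end{pmatrix},\qquad
f\in\langle z,\dots,z^9\rangle,\quad g\in\langle z,z^2\rangle.$$
A summand $\oO(10)$ has to lie in $E_2$, and it splits the extension of $\oO(10)$
by $\oO$. This forces $f=0$, which imposes nine conditions. For general $g$, the
remaining two indices are then $(2,1)$.

\end{document}
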